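\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\po}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wn}[1]{[\![#1]\!]}

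\begin{document}

\title[The Dirichlet problem for kinetic operators]{Carleson measure estimates and the $L^p$ Dirichlet problem for kinetic Fokker--Planck operators with transversally independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $L=\partial_t+V\cdot\nabla_X-\dv_V A\nabla_V$ above a regular Lipschitz graph in phase space. The matrix $A$ is real, elliptic and merely measurable, and it need not be symmetric. Up to a Carleson perturbation, it does not depend on the components of velocity and position that are transversal to the boundary. We prove a Carleson measure estimate for bounded solutions. From it we deduce that the Kolmogorov measure of $L$ is weak-$A_\infty$ with respect to surface measure, and that the Dirichlet problem is well posed in $L^p$ for large $p$. Earlier results for transversally independent coefficients required $A$ to be symmetric, and both $A$ and the graph to be independent of position and time. As a special case we obtain the corresponding theorem for parabolic equations above a time-varying graph.
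\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Our subject is the kinetic Fokker--Planck, or Kolmogorov, operator
$$L:=\Y-\dv_V A\nabla_V,\qquad \Y:=\partial_t+V\cdot\nabla_X,$$
acting on functions of $P=(V,X,t)\in\RR^m\times\RR^m\times\RR$, $m\ge2$. The matrix $A=A(P)$ is real and measurable, possibly non-symmetric, and for some $\lambda>0$,
\begin{equation}\label{ell}
\langle Ap,p\rangle\ge\lambda|p|^2\quad(p\in\RR^m),\qquad \|A\|_\infty\le\lambda^{-1}.
\end{equation}
A \emph{solution} is a locally bounded $u$ with $\nabla_Vu\in L^2_{loc}$ and $Lu=0$ in the sense of distributions. Solutions are continuous.

The natural geometry is that of the Galilean group $\GG$, with law and dilations
$$(V,X,t)\circ(V',X',t')=(V+V',X+X'+t'V,t+t'),\qquad rP=(rV,r^3X,r^2t).$$
The fields $\nabla_V$ and $\Y$ are left invariant. By \cite{HS} we may fix a homogeneous norm $\|\cdot\|$, smooth away from $0$, for which $d(P,P'):=\|P^{-1}\circ P'\|$ is a metric. It is comparable to $\max(|V|,|X|^{1/3},|t|^{1/2})$, and we normalize it to be at least this large.

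Write $V=(v,v_m)$ and $X=(x,x_m)$. The \emph{tangential variables} $\xi=(v,x,t)$ form the Galilean group $\GG_\|$ of one dimension less, for which we use the same notation. Our domain is
$$\Omega:=\{P\in\GG: v_m>\psi(\xi)\},\qquad |\psi(\xi)-\psi(\xi')|\le M\,d(\xi,\xi').$$
We set $\delta(P):=v_m-\psi(\xi)$, so that $\delta\approx\dist(\cdot,\po)$ in $\Omega$. Surface measure on $\po$ is $d\sigma:=dv\,dX\,dt$, and $\Delta(z,r):=B(z,r)\cap\po$ for $z\in\po$. With $D:=4m+1$ and $D_0:=4m-2$, we have $\sigma(\Delta(z,r))\approx r^D$, while balls in $\GG$ and $\GG_\|$ have measure $cr^{D+1}$ and $cr^{D_0}$.

\begin{definition}\label{regular}
For a function $f$ on $\GG_\|$, let
$$\beta_f(\xi,r):=\inf_\ell\frac1r\Big(\fint_{B(\xi,r)}|f-\ell|^2\Big)^{1/2},$$
where $\ell$ runs over the affine functions of $v$ alone. The Lipschitz function $\psi$ is \emph{regular} if, for every ball $B\subset\GG_\|$ of radius $R$,
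$$\int_0^R\!\!\int_B\beta_\psi(\xi,r)^2\,\frac{d\xi\,dr}r\le M\,R^{D_0}.$$
\end{definition}

These are the admissible graphs of Nystr\"om \cite{N1}. Our hypothesis on the coefficients is that
\begin{equation}\label{struct}
A(P)=A_0(\xi)+\E(P),
\end{equation}
where $A_0$ satisfies \eqref{ell}, $\E$ vanishes outside $\Omega$, and for all $z\in\po$ and $r>0$,
\begin{equation}\label{fkp}
\int_{B(z,r)\cap\Omega}\ \operatorname*{ess\,sup}_{B(P,\frac12\dist(P,\po))}|\E|^2\ \frac{dP}{\delta(P)}\le M\,r^D .
\end{equation}
The main case is $\E=0$. It says that $L$ is invariant under Galilean boosts and translations in the $m$-th direction, which is the kinetic analogue of transversal independence. No regularity of $A_0$ is assumed. Condition \eqref{fkp} is that of Fefferman, Kenig and Pipher \cite{FKP}.

In the three theorems below, $\psi$ is regular and $A$ satisfies \eqref{ell}, \eqref{struct} and \eqref{fkp}. The constants depend only on $m$, $\lambda$ and $M$ (and on $p$ in Theorem \ref{th3}).

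\begin{theorem}\label{th1}
Every bounded solution of $Lu=0$ in $\Omega$ satisfies
$$\int_{B(z,r)\cap\Omega}|\nabla_Vu|^2\,\delta\,dP\le C\,r^D\,\|u\|_\infty^2,\qquad z\in\po,\ r>0.$$
\end{theorem}

For bounded continuous $f$ on $\po$ there is exactly one bounded solution $u\in C(\overline\Omega)$ with boundary values $f$. It is given by $u(P)=\int f\,d\omega^P$, where $\omega^P$ is a probability measure, the \emph{Kolmogorov measure} (see Lemma \ref{wp}).

\begin{theorem}\label{th2}
\begin{enumerate}
\item[(i)] There is $\mu>0$ such that, for every $\Delta=\Delta(z,r)$, every Borel set $E\subset\Delta$ and every $P\in\Omega\setminus B(z,2r)$,
\begin{equation}\label{ainf}
\omega^P(E)\le C\Big(\frac{\sigma(E)}{\sigma(\Delta)}\Big)^{\mu}\omega^P(2\Delta).
\end{equation}
In particular $\omega^P\ll\sigma$.
\item[(ii)] To every $P\in\Omega$ there corresponds a surface ball $\Delta_P\subset B(P,C\delta(P))$, of radius comparable to $\delta(P)$, such that for Borel sets $F\subset\Delta_P$,
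\begin{equation}\label{lower}
\omega^P(F)\ge\exp\big(-C\sigma(\Delta_P)/\sigma(F)\big).
\end{equation}
\end{enumerate}
\end{theorem}

Property \eqref{ainf} is called weak-$A_\infty$. Some restriction such as $F\subset\Delta_P$ is needed in (ii), since $\omega^P$ does not charge the future of $P$.

Let $\Gamma(z):=\{P\in\Omega:d(P,z)<a\,\delta(P)\}$, with a fixed large aperture $a$, and let $N_*u(z):=\sup_{\Gamma(z)}|u|$.

\begin{theorem}\label{th3}
There is $p_0<\infty$ such that, for $p_0<p<\infty$ and $f\in L^p(\sigma)$, the problem
\begin{equation}\tag{$D_p$}
\begin{cases}Lu=0\ \text{ in }\Omega,\\ u\to f\ \text{ non-tangentially, $\sigma$-a.e.},\\ N_*u\in L^p(\sigma)\end{cases}
\end{equation}
has a unique solution. This solution satisfies $\|N_*u\|_p\le C\|f\|_p$.
\end{theorem}

When $\psi=\psi(v,t)$, Definition \ref{regular} describes the regular $\mathrm{Lip}(1,1/2)$ graphs of Lewis and Murray (see \cite{LM,H}). We then obtain a statement about parabolic equations, which also seems to be new.

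\begin{corollary}\label{cor}
Let $A=A(v,t)$ satisfy \eqref{ell}, and let $\psi=\psi(v,t)$ be regular. Then the parabolic measure of $\partial_t-\dv_VA\nabla_V$ in $\{(V,t):v_m>\psi(v,t)\}$ is weak-$A_\infty$ with respect to $dv\,dt$. The Dirichlet problem for this operator is well posed in $L^p$ for all large $p<\infty$.
\end{corollary}

\begin{remark}
Regularity of $\psi$ cannot be dropped. The proof of Corollary \ref{cor} transfers \eqref{ainf} to the parabolic equation for any Lipschitz $\psi(v,t)$, and for the heat equation the $A_\infty$ property forces $\psi$ to be regular \cite{BHMN}; see also \cite{KW}. We do not treat graphs, or matrices $A_0$, that depend on $x_m$, and we make no claim that $\omega^P$ is doubling.
\end{remark}

\subsection{Earlier work, and comments on the proofs}
For elliptic operators with real, non-symmetric, transversally independent coefficients, the $A_\infty$ property was proved in the plane in \cite{KKoPT}, and in all dimensions by Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP}. Auscher, Egert and Nystr\"om \cite{AEN} extended it to parabolic operators in a half-space, and hence above time-independent graphs. Time-varying graphs were treated in \cite{LM} for the heat equation, and in \cite{HL} under Carleson conditions on the oscillation of the coefficients.

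In the kinetic setting, Nystr\"om \cite{N1} proved the $A_\infty$ property above regular graphs for $A=I$. Litsg{\aa}rd and Nystr\"om developed a potential theory for rough symmetric coefficients \cite{LN1}, and obtained $A_\infty$ under Carleson conditions on the derivatives of $A$ \cite{LN2}. The result closest to ours is their structure theorem \cite{LN3}. It reduces matters to the elliptic theory when $A=A(V)$ is symmetric and $\psi=\psi(v)$. Such a reduction is unavailable once $A$ or $\psi$ depends on position or time. To our knowledge, the kinetic counterpart of \cite{HKMP,AEN} has remained open in that case, even for symmetric $A$ and $\psi=0$.

The idea that we take from \cite{HKMP} is the following. The height above the boundary is not an adjoint solution. It becomes one, up to controllable errors, after it is corrected at each scale by a Hodge potential for the off-diagonal coefficients. The errors are handled by a second Hodge decomposition, for the transposed coefficients, and by square function estimates from the Kato problem. Our functions $\Phi_k^*$ and $\Phi_k$ play the roles of these two corrected heights.

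The Kato problem for Kolmogorov operators was recently solved by Nystr\"om \cite{N2}. Proposition \ref{kato} is an estimate of that kind, and we claim no novelty for it. We include a direct proof of the form we need, along the lines of the $T(b)$ argument of \cite{AHLMT}.

Three features of our problem call for different arguments. First, $\Y\psi$ is only a distribution, so the graph cannot be flattened within our class of operators. Second, $\partial_{v_m}u$ is not a solution. For these reasons we make no change of variables, and instead glue the corrected heights into a single test function. Third, the usual passage from Carleson estimates to $A_\infty$ \cite{KKiPT} relies on doubling and on a comparison principle. We keep the idea of \cite{KKiPT} of counting many oscillations above a set, but we count them with a bounded \emph{supersolution}, and then interior Harnack inequalities suffice. The last step, from \eqref{lower} to \eqref{ainf}, is a version of the criterion of Bennewitz and Lewis \cite{BL}; see \cite{GH} for caloric measure.

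\subsection{Notation}
Implicit constants, and the letters $C,c,\mu$, depend only on $m,\lambda,M$ unless we say otherwise. Our hypotheses are invariant under left translations and dilations, and we use this freely. The symbols $\nabla$ and $\dv$ act in the velocity variables only. We write $\partial_m=\partial_{v_m}$ and $\ee=(0,\dots,0,1)\in\RR^m$, and $p_\|$ denotes the first $m-1$ components of $p\in\RR^m$. We put $Y:=\partial_t+v\cdot\nabla_x$ and $r_k:=2^{-k}$ for $k\in\mathbb Z$. The uncentered maximal operator on $\po$ is $\M$.

\section{Preliminaries: Harnack chains and the Kolmogorov measure}

In this section $\psi$ is only Lipschitz, and $A$ only satisfies \eqref{ell}. A smooth curve $\gamma(s)=(V(s),X(s),t(s))$ is \emph{admissible} if $t'=-1$ and $X'=-V$. We quote the following from the kinetic De Giorgi theory \cite{GIMV,GI,GM}.

\smallskip\noindent
{\bf (I1)} If $w\ge0$ and $Lw\le S$ in $B(P,r)$, then
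$$\sup_{B(P,r/2)}w\lesssim\Big(\fint_{B(P,r)}w^2\Big)^{1/2}+r^2\|S\|_\infty .$$
Solutions satisfy scale-invariant Caccioppoli and H\"older estimates.

\smallskip\noindent
{\bf (I2)} Let $U$ be open and let $\gamma:[0,T]\to U$ be admissible. There are $\eps,\rho\in(0,1)$ and $C$, depending on $U,\gamma,m,\lambda$, such that every supersolution $u\ge0$ in $U$ satisfies
$$\|u\|_{L^\eps(B(\gamma(T),\rho))}\le C\operatorname*{ess\,inf}_{B(\gamma(0),\rho)}u .$$
For solutions, the left side may be replaced by the supremum.

\smallskip
Statement (I2) comes from the local weak Harnack and Harnack inequalities by chaining, as in \cite{AEP}: over a parameter interval of length $r^2$, the curve stays within distance $o(r)$ of a free trajectory. Some of these references take $A$ symmetric. Their proofs use the equation only through energy inequalities, which do not need symmetry; see also \cite{DMNZ}.

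\begin{lemma}\label{chain}
There are closed balls $B_Z$, points $z_P\in\po$ and radii $r_P$, for $Z,P\in\Omega$, with the following properties for every solution $u\ge0$ in $\Omega$.
\begin{enumerate}
\item[(a)] The ball $B_Z\subset B(Z,C_1\delta(Z))$ has radius $\delta(Z)/C_1$. On it we have $2\delta(Z)\le\delta\le C_1\delta(Z)$ and $u\ge u(Z)/C_1$.
\item[(b)] We have $r_P\approx\delta(P)$ and $d(P,z_P)\lesssim\delta(P)$. For every $\kappa>0$,
$$u\le C_\kappa\,u(P)\quad\text{on }\{Z\in B(z_P,r_P):\delta(Z)\ge\kappa r_P\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta(Z)\ge\kappa$ and we translate $Z$ to $0$, then $\Omega$ contains $\{v_m+\kappa>M\|\xi\|\}$. If $M\|(0,0,\tau)\|<\kappa/2$, this set contains the admissible curve
$$\gamma_{H,\tau}(s):=\Big(\tfrac H\tau(\tau-s)\ee,\ \tfrac H{2\tau}(\tau-s)^2\ee,\ \tau-s\Big),\qquad 0\le s\le\tau,$$
which ends at $0$. For (a), scale so that $\delta(Z)=1$, and apply (I2) with $\kappa=1$ and $H=2$.

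For (b), let $H$ be a large constant, put $r_P:=\delta(P)/H$, and scale so that $r_P=1$. Let $z_P$ be the boundary point vertically below $P\circ(0,0,-3)$, and translate it to $0$. Then $P=(H'\ee,3H'\ee,3)$, where $|H'-H|\lesssim1$ uniformly in $H$. Let $Z\in B(0,1)$ with $\delta(Z)\ge\kappa$. Choose $\tau\le1/H$ as above and set $Z':=Z\circ\gamma_{H,\tau}(0)=(V',X',t')$. By (I2), $u(Z)\le C_\kappa u(Z')$. Moreover
$$|V'-H\ee|\le1,\qquad|X'|\le3,\qquad|t'|\le2 .$$
An admissible curve from $P$ to such a point has duration $T\in[1,5]$, and the mean of its $v_m$-component must be $(3H'-x'_m)/T$, which exceeds $H/2$ for large $H$. So we can choose the curve with $v_m>H/2$, and with $\|\xi\|$ bounded independently of $H$. For large $H$ it lies in the fixed open set $\{v_m>M\|\xi\|\}\subset\Omega$. The pairs $(P,Z')$ range over a compact set, so (I2) and a finite covering give $u(Z')\lesssim u(P)$.
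\end{proof}

We define $\Delta_P:=\Delta(z_P,r_P/2)$.

Suppose for the moment that $A$ is smooth, with bounded derivatives. Then $-L$ generates a diffusion $(P_s)$, whose $t$-coordinate decreases at unit speed. Let $\tau$ be its exit time from $\Omega$, and $\tau_U$ its exit time from an open set $U$. For bounded $f$ and for $\nu\in C_c^\infty(U)$, the function
$$\EE^P\Big[f(P_{\tau_U})1_{\tau_U<\infty}+\int_0^{\tau_U}\nu(P_s)\,ds\Big]$$
is a distributional solution of $Lh=\nu$ in $U$ \cite{SV}. It is smooth by H\"ormander's theorem \cite{Ho}.

\begin{lemma}\label{exit}
Let $A$ be smooth as above. There are $c_2,C_2,\mu>0$ such that
$$\PP^P\big(\tau<\tau_{B(P,C_2\delta(P))}\big)\ge c_2,\qquad \PP^P\big(\tau_{B(P,R)}\le\tau\big)\lesssim(\delta(P)/R)^\mu .$$
\end{lemma}

\begin{proof}
Normalize so that $P=0$ and $\delta(P)=1$. Let $\gamma:[0,1]\to\GG$ be the admissible curve from $0$ with $V(s)=-Hs\ee$. If $H$ is large, $B(\gamma(1),1)$ does not meet $\overline\Omega$. Let $U=B(0,C_2)$ contain this ball and the curve, and let $B'=B(\gamma(1),\rho)$ with $\rho$ as in (I2). Fix a bump function $\nu\in C_c^\infty(B')$, and set $h(S):=\EE^S\int_0^{\tau_U}\nu(P_s)\,ds$.

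We have $0\le h\lesssim1$, because $B'$ has bounded extent in $t$. Take $\zeta\in C_c^\infty(B')$ equal to $1$ on the support of $\nu$, and test $Lh=\nu$ against $\zeta^2$ and $\zeta^2h$. This gives
$$1\lesssim\|h\|_{L^2(B')}+\|\zeta\nabla h\|_2,\qquad\|\zeta\nabla h\|_2^2\lesssim\int_{B'}(h^2+h).$$
Hence $\|h\|_{L^\eps(B')}\gtrsim1$, and (I2) yields $h(0)\gtrsim1$. Since $h(0)$ is at most a constant times the probability of reaching $B'$ before $\tau_U$, the first bound follows.

For the second, apply the first bound and the strong Markov property at the exit times from the balls $B(P,C^j\delta(P))$, with $C$ large.
\end{proof}

In particular $\tau<\infty$ almost surely. For smooth $A$, we let $\omega^P$ be the law of $P_\tau$.

\begin{lemma}\label{wp}
Let $A$ be measurable and satisfy \eqref{ell}.
\begin{enumerate}
\item[(a)] A bounded solution $u\in C(\overline\Omega)$ with $u\le0$ on $\po$ is non-positive.
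\item[(b)] For bounded continuous $f$ there is a bounded solution $u\in C(\overline\Omega)$ with boundary values $f$, and $u(P)=\int f\,d\omega^P$ for a probability measure $\omega^P$.
\item[(c)] Let $A^j$ be smooth with bounded derivatives, satisfy \eqref{ell}, and tend to $A$ in $L^1_{loc}(\Omega)$. Then $\omega_j^P\to\omega^P$ weakly. The corresponding solutions converge locally uniformly, and their gradients converge weakly in $L^2_{loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $(u-\eps)_+$ by zero. It is a subsolution in $\GG$; let $S$ be its supremum. The supersolution $S-(u-\eps)_+\ge0$ equals $S$ outside $\Omega$. By (I2), along the curve in the previous proof, it is at least $cS$ at every point of $\Omega$. Thus $S\le(1-c)S$, and $S=0$.

(b), (c) By Lemma \ref{exit}, the measures $\omega_j^P$ are tight. The solutions $u_j(P)=\int f\,d\omega_j^P$ satisfy, for $z\in\po$ and $d(P,z)<R$,
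$$|u_j(P)-f(z)|\le\sup_{\Delta(z,2R)}|f-f(z)|+C\|f\|_\infty\big(d(P,z)/R\big)^\mu .$$
Together with (I1), this gives subsequential limits, which solve the problem for $L$. By (a) the limit is unique.
\end{proof}

By Lemmas \ref{exit} and \ref{wp}, for measurable $A$ as well,
\begin{equation}\label{tail}
\omega^P\big(\po\setminus B(P,R)\big)\lesssim(\delta(P)/R)^\mu .
\end{equation}

\begin{remark}\label{smooth}
Suppose that \eqref{struct} and \eqref{fkp} hold. Exhaust $\Omega$ by compact sets $K_j$, and let $A^j$ be a Euclidean mollification of $A_0+\E1_{K_j}$ at a sufficiently small scale. Then $A^j$ is as in Lemma \ref{wp}(c). It satisfies \eqref{struct} with smooth $A_0^j$, and \eqref{fkp} with $\frac12$ replaced by $\frac14$. \emph{From now on we assume that $A$ and $A_0$ are smooth with bounded derivatives, and we use \eqref{fkp} only in this weaker form.} No constant will depend on the smoothness, and we remove the assumption at the end of each proof. The function $\psi$ is never assumed smooth.
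\end{remark}

\section{Proof of Theorem \ref{th1}: estimates for the correctors}\label{s3}

In this section $A=A_0(\xi)$. On functions of $\xi$, the operator $L$ acts as
$$L_\|:=Y-\dv_vA_\|\nabla_v,$$
where $A_\|$ is the upper left $(m-1)\times(m-1)$ block of $A$. The automorphism $(V,X,t)\mapsto(V,-X,-t)$ turns $L^*=-\Y-\dv A^T\nabla$ into an operator of the same type as $L$. All results of this section therefore apply to $L^*$ too.

We call a sequence $(g_k)_{k\in\mathbb Z}$ of functions on $\GG_\|$ a \emph{Carleson family} if
$$\sum_{r_k\le R}\int_{B(\xi,R)}|g_k|^2\lesssim R^{D_0}\qquad\text{for all }\xi\text{ and }R.$$

\subsection{Step 1: the resolvent}
Define the weighted norms
$$\wn{h}_{\xi,r}^2:=r^{-D_0}\int|h(\xi')|^2\big(1+d(\xi,\xi')/r\big)^{-D_0-4}\,d\xi'.$$
Their finiteness does not depend on $(\xi,r)$.

\begin{lemma}\label{res}
Let $g$ and $F$ be smooth, with finite norms. The equation $h+r^2L_\|h=g+r\dv F$ has a unique smooth solution of finite norm, and
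$$\wn{h}_{\xi,r}+r\wn{\nabla h}_{\xi,r}\lesssim\wn{g}_{\xi,r}+\wn{F}_{\xi,r}.$$
\end{lemma}

\begin{proof}
Let $W$ be a smoothed version of $(1+d(\xi,\cdot)/(\Lambda r))^{-D_0-4}$, with $|\nabla W|\lesssim W/(\Lambda r)$ and $|YW|\lesssim W/(\Lambda r)^2$. Multiply the equation by $hW\zeta_R^2$, where $\zeta_R$ is a cut-off at radius $R$. For a large constant $\Lambda$, the terms containing derivatives of $W$ can be absorbed. Those containing derivatives of $\zeta_R$ vanish as $R\to\infty$. This proves the estimate and uniqueness.

The same computation with the weight $1/W$ gives, for test functions $\phi$,
$$\|\phi\|_{L^2(1/W)}+r\|\nabla\phi\|_{L^2(1/W)}\lesssim\|\phi+r^2L_\|^*\phi\|_{L^2(1/W)}.$$
The Hahn--Banach theorem then provides a distributional solution in $L^2(W)$, which is smooth by hypoellipticity.
\end{proof}

We write $R_r:=(1+r^2L_\|)^{-1}$.

\begin{lemma}\label{bound}
Let $\rho=p\cdot V-\phi(\xi)$, where $\phi$ is smooth and
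$$|p|+|\nabla\phi|+r|Y\phi|\lesssim1,\qquad|\phi(\xi)-\phi(\xi')|\lesssim r+d(\xi,\xi').$$
Let $h(\xi)$ solve $h+r^2L_\|h=-r^2L\rho$. Then
$$L(\rho+h)=-h/r^2,\qquad|h|\lesssim r,\qquad\wn{\nabla h}_{\xi,r}\lesssim1 .$$
\end{lemma}

\begin{proof}
The identity is immediate. We have $-L\rho=Y\phi+\dv_v(A\nabla\rho)_\|$, so Lemma \ref{res} gives $\wn h_{\xi,r}+r\wn{\nabla h}_{\xi,r}\lesssim r$. Fix $P\in\GG$. The function $\Phi=\rho-\rho(P)+h$ satisfies $L\Phi+\Phi/r^2=(\rho-\rho(P))/r^2$. Hence $L|\Phi|\lesssim1/r$ in $B(P,r)$, and (I1) gives $|h|=|\Phi|\lesssim r$ at $P$.
\end{proof}

For $\rho=p\cdot V$, the solution $h$ is linear in $p$. We write it as $p\cdot\chi_r$, with $\chi_r:\GG_\|\to\RR^m$. Thus
\begin{equation}\label{chi}
(1+r^2L_\|)(p\cdot\chi_r)=r^2\dv_v(Ap)_\| .
\end{equation}
If $\ell=c+q\cdot v$, then $L_\|\ell=-\dv_v(A_\|q)$, and so $(I-R_r)\ell=-(q,0)\cdot\chi_r$. For every smooth $f$ of finite norm, Lemma \ref{res} therefore gives
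\begin{equation}\label{lin}
\wn{(I-R_r)f+(q,0)\cdot\chi_r}_{\xi,r}=\wn{(I-R_r)(f-\ell)}_{\xi,r}\lesssim\wn{f-\ell}_{\xi,r}.
\end{equation}
Comparing the best affine approximations on consecutive balls $B(\xi,2^ir)$, we also have
\begin{equation}\label{tele}
\wn{f-\ell}_{\xi,r}\lesssim\Big(\fint_{B(\xi,r)}|f-\ell|^2\Big)^{1/2}+r\sum_{i\ge0}2^{-i}\beta_f(\xi,2^ir).
\end{equation}

\subsection{Step 2: affine approximation}
Let $\mathcal D_k$, $k\in\mathbb Z$, be nested partitions of $\GG_\|$ into Christ cubes \cite{C}. Each $Q\in\mathcal D_k$ contains a ball of radius $cr_k$, has diameter at most $Cr_k$, and satisfies
\begin{equation}\label{thin}
|\{\xi\in Q:d(\xi,Q^c)\le sr_k\}|\lesssim s^\mu|Q|,\qquad s>0 .
\end{equation}
Let $E_k$ be the operator of averaging over the cubes of $\mathcal D_k$. For $\alpha\in C_c^\infty(\GG_\|)$, put
$$T_k^\alpha f(\xi):=\int f(\xi\circ r_k\xi')\,\alpha(\xi')\,d\xi'.$$
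We have the standard estimate
\begin{equation}\label{lp}
\sum_k\big\|T_k^\alpha h-(\textstyle\int\alpha)E_kh\big\|_2^2\lesssim_\alpha\|h\|_2^2 .
\end{equation}
Indeed, the $k$-th operator has norm $O(2^{-c|j-k|})$ on the range of $E_{j+1}-E_j$. For $j\ge k$ this follows from the smoothness of $\alpha$, and for $j<k$ from \eqref{thin}. Schur's lemma then gives \eqref{lp}.

Fix $\alpha_0\in C_c^\infty(B(0,1))$ with $\int\alpha_0=1$ and $\int v\alpha_0=0$, and let $\mathcal P_k:=T_k^{\alpha_0}$. This operator fixes affine functions of $v$. The next lemma is a kinetic form of Dorronsoro's estimate \cite{Do}.

\begin{lemma}\label{dor}
Suppose that $Yf=\dv F+g$, with $f,F,g$ smooth. Put
$$\beta_k(\xi):=\inf_{c\in\RR}\frac1{r_k}\Big(\fint_{B(\xi,r_k)}\big|f-c-E_k\nabla f(\xi)\cdot v\big|^2\Big)^{1/2}.$$
Then, for every ball $B$ of radius $R$,
$$\sum_{r_k\le R}\int_B\beta_k^2\lesssim\mathcal I:=\int_{CB}\big(|\nabla f|^2+|F|^2+R^2g^2\big).$$
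\end{lemma}

\begin{proof}
A test function $\alpha$ with $\int\alpha=0$ is a Euclidean divergence of test functions. Since $\partial_{x_j}=[\partial_{v_j},Y]$ and $\partial_t=Y-\dv_x(v\,\cdot)$, we may write $\alpha=\dv_v\mathbf a+Y\alpha_1$. Here $\mathbf a$ and $\alpha_1$ stay in bounded subsets of $C_c^\infty$ when $\alpha$ does. As $Yv=0$, we have $\int\mathbf a=-\int v\alpha$. Integration by parts gives
$$r_k^{-1}T_k^\alpha f=-T_k^{\mathbf a}\nabla f+T_k^{\nabla\alpha_1}F-r_kT_k^{\alpha_1}g .$$
By \eqref{lp}, applied to the restrictions of $\nabla f$ and $F$ to $CB$,
\begin{equation}\label{dor1}
\sum_{r_k\le R}\int_{2B}\big|r_k^{-1}T_k^\alpha f-(\textstyle\int v\alpha)\cdot E_k\nabla f\big|^2\lesssim\mathcal I .
\end{equation}

First choose $\alpha$ so that $T_k^\alpha=\mathcal P_{k+1}-\mathcal P_k$. Then $\int v\alpha=0$. Telescoping and Young's inequality give
$$\sum_{r_k\le R}r_k^{-2}\int_{2B}|f-\mathcal P_kf|^2\lesssim\mathcal I .$$
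Next, for $\xi'=(v',x',t')\in B(0,1)$, choose $\alpha=\alpha_0(\xi'^{-1}\circ\cdot)-\alpha_0$. Then $\int v\alpha=v'$, and
$$f(\xi\circ r_k\xi')-\mathcal P_kf(\xi)-r_kv'\cdot E_k\nabla f(\xi)=(f-\mathcal P_kf)(\xi\circ r_k\xi')+\big(T_k^\alpha f-r_kv'\cdot E_k\nabla f\big)(\xi).$$
Square this identity, divide by $r_k^2$, integrate over $\xi\in B$ and $\xi'\in B(0,1)$, and sum in $k$. The last two estimates give the lemma.
\end{proof}

\subsection{Step 3: the Kato-type estimate}

\begin{proposition}\label{kato}
The sequence $(\chi_{r_k}/r_k)$ is a Carleson family.
\end{proposition}

\begin{proof}
Fix a unit vector $p\in\RR^m$ and a cube $Q_0\in\mathcal D_{k_0}$. Put $R=r_{k_0}$, $s=\eps R$ and $f=p\cdot\chi_s$, where $\eps\in(0,1)$ is to be chosen. By Lemma \ref{bound}, $|f|\lesssim\eps R$ and $\fint_{B(\xi,CR)}|\nabla f|^2\lesssim1$ for all $\xi$. Integrate by parts against $\min(1,d(\cdot,Q_0^c)/(s'R))$ and use \eqref{thin}. This gives
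$$\Big|\fint_{Q_0}\nabla f\Big|\lesssim\eps/s'+(s')^{\mu/2},\qquad0<s'<1 .$$
We fix $\eps$ so that the left side is at most $1/4$.

By \eqref{chi}, $p\cdot\chi_r=(I-R_r)f+(r/s)^2R_rf$. For $Q\in\mathcal D_k$ with $k\ge k_0$ and $Q\subset Q_0$, set $U_Q:=p+(\fint_Q\nabla f,0)$. Then \eqref{lin} and \eqref{tele} give, for every $\xi\in Q$,
$$\frac1{r_k}\Big(\fint_Q|U_Q\cdot\chi_{r_k}|^2\Big)^{1/2}\lesssim\sum_{i=0}^{k-k_0}2^{-i}\beta_{k-i}(\xi)+\frac{r_k}R .$$
Here we used that $\beta_f(\xi,r)\lesssim1$ for $r\ge R$. Since $Yf=\dv\big(A_\|\nabla f+(Ap)_\|\big)-f/s^2$, Lemma \ref{dor} yields
\begin{equation}\label{tb}
\sum_{k\ge k_0}\ \sum_{Q\in\mathcal D_k,\,Q\subset Q_0}r_k^{-2}\int_Q|U_Q\cdot\chi_{r_k}|^2\lesssim|Q_0| .
\end{equation}

Let $O_1$ be the union of the subcubes $Q$ of $Q_0$ with $p\cdot U_Q<1/2$. The function $1+p_\|\cdot\nabla f$ has integral at least $\frac34|Q_0|$ over $Q_0$, and at most $\frac12|Q_0|$ over $O_1$. By the Cauchy--Schwarz inequality, $|Q_0\setminus O_1|\ge2c|Q_0|$. If $K$ is a large constant, the union $O_2$ of the subcubes with $|U_Q|>K$ has measure at most $c|Q_0|$. Let $\{Q_j\}$ be the maximal cubes of either kind, so that $\sum|Q_j|\le(1-c)|Q_0|$.

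Let $\Sigma_p:=\{y\ne0:|y/|y|-p|\le1/(4K)\}$. If $Q$ lies in no $Q_j$, then $|U_Q\cdot y|\ge|y|/4$ for $y\in\Sigma_p$. For a fixed $k_1$ and $Q\in\mathcal D_l$, define
$$\mathfrak c(Q):=\sum_{k=l}^{k_1}r_k^{-2}\int_Q|\chi_{r_k}|^2\,1_{\Sigma_p}(\chi_{r_k}).$$
By \eqref{tb}, $\mathfrak c(Q_0)\le C|Q_0|+\sum_j\mathfrak c(Q_j)$. Iterating, we get $\mathfrak c(Q_0)\lesssim|Q_0|$, uniformly in $k_1$. Finitely many cones $\Sigma_p$ cover $\RR^m\setminus\{0\}$, and the proposition follows.
\end{proof}

\subsection{Step 4: the corrected heights}
Let $\psi_k:=\mathcal P_k\psi$ and $\rho_k:=v_m-\psi_k$. Because $\psi$ is Lipschitz,
\begin{equation}\label{rho}
|\rho_k-\delta|\lesssim r_k,\qquad|\nabla\rho_k|+r_k|\Y\rho_k|\lesssim1 .
\end{equation}
Apply Lemma \ref{bound} to $\rho_k$, with $r=r_k$, once for $L$ and once for $L^*$. We obtain functions $\vp_k(\xi)$ and $\vp_k^*(\xi)$ such that $\Phi_k:=\rho_k+\vp_k$ and $\Phi_k^*:=\rho_k+\vp_k^*$ satisfy
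\begin{equation}\label{Phi}
L\Phi_k=-\vp_k/r_k^2,\qquad L^*\Phi_k^*=-\vp_k^*/r_k^2 .
\end{equation}
We also set
$$\theta_k:=\Phi_k^*-\Phi_{k-1}^*,\qquad g_k:=L^*\theta_k=-\vp_k^*/r_k^2+\vp_{k-1}^*/r_{k-1}^2 .$$
Both are functions of $\xi$ alone. By Lemma \ref{bound},
\begin{equation}\label{size}
|\vp_k|+|\vp_k^*|+|\theta_k|+r_k^2|g_k|\lesssim r_k,\qquad\wn{\nabla\vp_k}_{\xi,r_k}+\wn{\nabla\vp_k^*}_{\xi,r_k}\lesssim1 .
\end{equation}

\begin{proposition}\label{family}
If $\psi$ is regular, then
$$\eta_k:=\frac{|\psi_{k+1}-\psi_k|+|\vp_k|+|\vp_k^*|+|\theta_k|}{r_k}+r_k|g_k|+|\nabla\theta_k|+\frac{|\theta_k|\,|\nabla\vp_k|}{r_k}$$
defines a Carleson family.
\end{proposition}

\begin{proof}
Since $\beta_\psi\lesssim1$ and $\psi$ is regular, $b_k(\xi):=\sum_{i\ge0}2^{-i}\beta_\psi(\xi,2^ir_k)$ is a Carleson family. Let $\ell$ be the minimizer in $\beta_\psi(\xi,r_k)$. Its slope is bounded. The operator $\mathcal P_k$ fixes $\ell$ and is bounded for the norm $\wn\cdot_{\xi,r_k}$. So \eqref{tele} gives
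$$\wn{\psi-\ell}_{\xi,r_k}+\wn{\psi_k-\ell}_{\xi,r_k}\lesssim r_kb_k(\xi).$$
By uniqueness, $\vp_k=\ee\cdot\chi_{r_k}+(I-R_{r_k})\psi_k$. Thus \eqref{lin} yields
$$\fint_{B(\xi,r_k)}\big(|\psi-\psi_k|^2+|\vp_k|^2\big)\lesssim r_k^2b_k(\xi)^2+\fint_{B(\xi,r_k)}|\chi_{r_k}|^2 .$$
Integrate in $\xi$ and use Proposition \ref{kato}. We find that $(\psi-\psi_k)/r_k$ and $\vp_k/r_k$ are Carleson families. The same argument applies to $\vp_k^*/r_k$, and hence to $\theta_k/r_k$ and $r_kg_k$.

It remains to treat the two gradient terms. Drop the index $k$, and let $\zeta$ be a standard cut-off for a ball $B$ of radius $R\ge r$, supported in $2B$. Caccioppoli's inequality for $L_\|^*\theta=g$ gives
$$\int\zeta^2|\nabla\theta|^2\lesssim\int_{2B}\big(\theta^2/r^2+r^2g^2\big).$$
Next, $L_\|\vp=f+\dv F$ with $|f|\lesssim1/r$ and $|F|\lesssim1$. Multiply by $\theta^2\zeta^2\vp$, integrate, and substitute $Y\theta=-g-\dv A_\|^T\nabla\theta$. The result is
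\begin{multline*}
\int\theta^2\zeta^2A_\|\nabla\vp\cdot\nabla\vp=\int\Big(\theta^2\zeta^2\vp f-F\cdot\nabla(\theta^2\zeta^2\vp)-\vp A_\|\nabla\vp\cdot\nabla(\theta^2\zeta^2)\\
+\vp^2\theta^2\zeta Y\zeta-\vp^2\zeta^2\theta g+A_\|^T\nabla\theta\cdot\nabla(\vp^2\zeta^2\theta)\Big).
\end{multline*}
Since $|\vp|\lesssim r$, Young's inequality gives
$$\int\zeta^2\,\frac{\theta^2|\nabla\vp|^2}{r^2}\lesssim\int_{2B}\big(\theta^2/r^2+|\nabla\theta|^2+r^2g^2\big).$$
Summing these two estimates in $k$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}: the test function}

We return to $A=A_0+\E$. The functions of Section \ref{s3} are those built from $A_0$.

\begin{lemma}\label{test}
There are smooth $G$, $\F$ and $\mm$ on $\Omega$ with
$$G\approx\delta,\qquad L^*G=\dv\F+\mm,$$
such that, for $z\in\po$ and $0<s\lesssim r$,
\begin{align}
\int_{B(z,r)\cap\Omega}\Big(\frac{|\F|^2}\delta+|\mm|\Big)&\lesssim r^D,\label{t1}\\
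\int_{B(z,r)\cap\{s\le\delta\le2s\}}\big(|\F|+|\nabla G|\big)&\lesssim s\,r^D.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
In Steps 1 to 3 we take $\E=0$.

\smallskip\noindent\emph{Step 1: gluing the scales.}
Fix $\Theta\in C^\infty(\RR)$ with $\Theta(s)=s$ for $s\le1$ and $\Theta(s)=0$ for $s\ge2$. For a large constant $N$, put
$$\Theta_k:=Nr_k\,\Theta\Big(\frac{\rho_k}{Nr_k}\Big),\qquad\Pi_k:=\partial_m\Theta_k,\qquad\pi_k:=\Pi_k-\Pi_{k+1}.$$
Primes will denote $\partial_m$. We have $\nabla\Pi_k=\Pi_k'\nabla\rho_k$ and $\Y\Pi_k=\Pi_k'\Y\rho_k$, and similarly for $\Pi_k'$. By \eqref{rho}, the functions $\pi_k$, $\Pi_k'$ and $\Pi_{k+1}'$ are supported in the layer
$$S_k:=\{Nr_k/4\le\delta\le4Nr_k\}.$$
Also $\sum_k\pi_k=1$ in $\Omega$. Define
$$G_0:=\sum_k\pi_k\Phi_k^*,\qquad G_1:=\sum_k\Pi_k'\theta_k\vp_k,\qquad G:=G_0+G_1 .$$
By \eqref{rho} and \eqref{size}, $|G-\delta|\lesssim\delta/N$. We fix $N$ so that $G\approx\delta$; constants may now depend on $N$.

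The product rule reads
$$L^*(\pi\Phi)=\pi L^*\Phi-\Phi\Y\pi-\nabla\Phi\cdot A\nabla\pi-\dv(\Phi A^T\nabla\pi).$$
Using \eqref{Phi} and summing by parts in $k$, we obtain
\begin{equation}\label{LG}
L^*G_0=-\sum_k\Big[\frac{\pi_k\vp_k^*}{r_k^2}+\Pi_k'\big(\theta_k\Y\rho_k+\nabla\theta_k\cdot A\nabla\rho_k\big)+\dv\big(\Pi_k'\theta_kA^T\nabla\rho_k\big)\Big].
\end{equation}
Call an expression \emph{negligible} if it equals $\dv\F_k+\mm_k$, with $\F_k$ and $\mm_k$ smooth and
$$|\F_k|\lesssim\eta_k1_{S_k},\qquad|\mm_k|\lesssim r_k^{-1}\eta_k^2\,1_{S_k}.$$
The last term in the bracket is negligible.

\smallskip\noindent\emph{Step 2: the first term.}
The function
$$\Xi_k:=\Theta_k-\Theta_{k+1}-(\psi_{k+1}-\psi_k)\Pi_{k+1}$$
vanishes above $S_k$. It also vanishes below $S_k$, where $\Theta_k-\Theta_{k+1}=\psi_{k+1}-\psi_k$. Moreover $|\Xi_k|\lesssim r_k$. Since $\vp_k^*$ does not depend on $v_m$,
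$$\frac{\pi_k\vp_k^*}{r_k^2}=\partial_m\Big(\frac{\Xi_k\vp_k^*}{r_k^2}\Big)+\Pi_{k+1}'\frac{(\psi_{k+1}-\psi_k)\vp_k^*}{r_k^2},$$
and this is negligible.

\smallskip\noindent\emph{Step 3: the second term.}
Here we use the other corrected height, writing $\rho_k=\Phi_k-\vp_k$. With the index $k$ dropped,
\begin{align*}
\theta\Y\Phi+\nabla\theta\cdot A\nabla\Phi&=\theta L\Phi+\dv(\theta A\nabla\Phi),\\
\theta\Y\vp+\nabla\theta\cdot A\nabla\vp&=\Y(\theta\vp)+\vp L^*\theta+\dv(\vp A^T\nabla\theta).
\end{align*}
Set $J:=\theta A\nabla\Phi-\vp A^T\nabla\theta$, so that $|J|\lesssim r\eta$. Subtracting the two identities,
$$\theta\Y\rho+\nabla\theta\cdot A\nabla\rho=\dv J-\Y(\theta\vp)-\theta\vp/r^2-\vp g .$$
The function $J\cdot\nabla\rho$ does not depend on $v_m$, so $\Pi''J\cdot\nabla\rho=\partial_m(\Pi'J\cdot\nabla\rho)$. Therefore
\begin{multline*}
\Pi'\big(\theta\Y\rho+\nabla\theta\cdot A\nabla\rho\big)=-\Y(\Pi'\theta\vp)+\dv\big(\Pi'J-\Pi'(J\cdot\nabla\rho)\ee\big)\\
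+\Pi''\theta\vp\,\Y\rho-\Pi'\big(\theta\vp/r^2+\vp g\big).
\end{multline*}
Every term on the right except the first is negligible. Inserting this in \eqref{LG}, we see that $L^*G_0$ is $\Y G_1$ plus a sum of negligible terms. On the other hand,
$$L^*G_1=-\Y G_1-\dv(A^T\nabla G_1),\qquad|\nabla(\Pi_k'\theta_k\vp_k)|\lesssim\eta_k1_{S_k}.$$
The terms $\Y G_1$ cancel, and $L^*G=\dv\F+\mm$ with
$$|\F|\lesssim\sum_k\eta_k1_{S_k},\qquad|\mm|\lesssim\sum_kr_k^{-1}\eta_k^21_{S_k},\qquad|\nabla G|\lesssim\sum_k\big(1+|\nabla\vp_k^*|+\eta_k\big)1_{S_k}.$$
For fixed $\xi$, the set $B(z,r)\cap S_k$ has $(v_m,x_m)$-measure $O(r_kr^3)$. Since $D=D_0+3$, Proposition \ref{family} and \eqref{size} give \eqref{t1} and \eqref{t2}. They also give $\fint_{B(P,c\delta(P))}|\nabla G|^2\lesssim1$ for $P\in\Omega$ and small $c$.

\smallskip\noindent\emph{Step 4: the perturbation.}
For general $\E$ we keep the same $G$, and add $-\E^T\nabla G$ to $\F$. Then \eqref{t2} persists. By Fubini's theorem, the last bound on $\nabla G$, and \eqref{fkp},
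$$\int_{B(z,r)\cap\Omega}\frac{|\E|^2|\nabla G|^2}\delta\lesssim\int_{B(z,Cr)\cap\Omega}\ \sup_{B(P,\frac14\dist(P,\po))}|\E|^2\ \frac{dP}{\delta(P)}\lesssim r^D .$$
So \eqref{t1} persists as well.
\end{proof}

In the next section we shall need the Carleson estimate for supersolutions.

\begin{proposition}\label{super}
Let $\eps\ge0$. Suppose that $W$ is smooth in $\{\delta>\eps\}$, with $0\le W\le1$ and $LW\ge0$ there. Then
$$\int_{B(z,r)\cap\{\delta>12\eps\}}\big(LW+|\nabla W|^2\big)\,\delta\lesssim r^D,\qquad z\in\po,\ r>0 .$$
\end{proposition}

\begin{proof}
We may assume that $z=0$, $r=1$ and $0<\eps\lesssim1$. Choose $j$ with $2\eps<Nr_j\le4\eps$. Let $\zeta$ be the product of a cut-off for $B(0,1)$, supported in $B(0,2)$, and a smooth function of $\rho_j/(Nr_j)$ that is $0$ below $1$ and $1$ above $2$. Then $\zeta\in C_c^\infty(\{\delta>\eps\})$, and $\zeta=1$ on the region of integration. By \eqref{rho},
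$$|\nabla\zeta|^2+|\Y\zeta|\lesssim1+r_j^{-2}1_{S_j}.$$
Together with \eqref{t2}, this gives
\begin{equation}\label{cut}
\int\delta\big(|\nabla\zeta|^2+|\Y\zeta|\big)+\int\big(|\F|+|\nabla G|\big)|\nabla\zeta|\lesssim1 .
\end{equation}
Put $w:=W-W^2/4$. Then $0\le w\le1$, $|\nabla w|\le|\nabla W|$, and $Lw\gtrsim LW+|\nabla W|^2$. Let $I:=\int\zeta^2G\,Lw$, a finite quantity. Integrating by parts,
\begin{multline*}
I=\int wL^*(\zeta^2G)=\int\big(GA^T\nabla\zeta^2-\zeta^2\F\big)\cdot\nabla w\\
+\int w\Big(\zeta^2\mm-\F\cdot\nabla\zeta^2-G\,\Y\zeta^2-A^T\nabla G\cdot\nabla\zeta^2\Big).
\end{multline*}
By \eqref{t1} and \eqref{cut}, the first integral on the right is $O(I^{1/2})$ and the second is $O(1)$. Hence $I\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $A$ be measurable, and normalize so that $0\le u\le1$. Let $A^j$ be as in Remark \ref{smooth}. Lemma \ref{wp}, applied in the domain $\{\delta>\eps\}$, shows that $u$ is the limit there of smooth solutions $0\le u_j\le1$ for the matrices $A^j$. Apply Proposition \ref{super} to $u_j$. Then let $j\to\infty$, using weak lower semicontinuity, and finally let $\eps\to0$.
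\end{proof}

\section{Proof of Theorem \ref{th2}: absolute continuity}

We work with smooth coefficients until the last paragraph of this section.

\subsection{Step 1: the lower bound \eqref{lower}}
By inner regularity we may assume that $F$ is compact. By outer regularity it is enough to bound $u(P)$ from below, where $u\ge0$ is a bounded solution, continuous on $\overline\Omega$, with $u\ge1$ on $F$. Normalize so that $z_P=0$ and $r_P=1$. Then $F\subset\Delta(0,1/2)$.

We first fix some constants. By Lemma \ref{chain}(a), there is $C_3$ such that
\begin{equation}\label{c3}
B(S,C_2\delta(S))\subset B(Z,C_3\delta(Z))\qquad\text{for }S\in B_Z .
\end{equation}
Since $\delta$ is Lipschitz, there is $C_4$ such that
\begin{equation}\label{c4}
B_{Z'}\cap B(Z,C_3\delta(Z))\ne\emptyset\quad\Longrightarrow\quad\delta(Z')\le C_4\delta(Z),\quad d(Z,Z')\le C_4\delta(Z).
\end{equation}
Choose an integer $n\geq1$ with $2^n\ge2C_4$, and set
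$$\Lambda:=C_1+C_4,\qquad K:=C_1^n+2C_1/c_2 .$$
Finally, let $\kappa>0$ be small in terms of all these constants.

Take any $\eps>C_\kappa u(P)$. By Lemma \ref{chain}(b),
\begin{equation}\label{top}
u<\eps\quad\text{on }B(0,1)\cap\{\delta\ge\kappa\}.
\end{equation}
Let $t_j:=K^j\eps$, and let $J$ be the number of $j\ge1$ with $t_j<1$. We shall prove that
\begin{equation}\label{count}
J\,\sigma(F)\lesssim1 .
\end{equation}
Since $K^{J+1}\eps\ge1$, this implies \eqref{lower}.

\smallskip\noindent\emph{Peaks.}
For $1\le j\le J$, call $Z\in B(0,1)\cap\Omega$ a \emph{$j$-peak} if $u(Z)\ge t_j$ and there is no $Z'\in B(0,1)\cap\Omega$ with
$$u(Z')\ge t_j,\qquad\delta(Z')\ge2\delta(Z),\qquad d(Z,Z')\le\Lambda\delta(Z').$$
Given $z\in F$, start from a point vertically above $z$ and so close to it that $u\ge t_j$. As long as the current point is not a $j$-peak, pass to a point $Z'$ as above. The heights double, and by \eqref{top} they remain below $\kappa$. So the process stops at a $j$-peak $Z$, and $d(z,Z)<\Lambda_1\delta(Z)$ with $\Lambda_1:=2\Lambda+\|(\ee,0,0)\|+1$.

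By Vitali's lemma, there is a finite set $\mathcal F_j$ of these peaks such that the balls $B(Z,\Lambda_1\delta(Z))$, $Z\in\mathcal F_j$, are disjoint, and
\begin{equation}\label{vit}
\sum_{Z\in\mathcal F_j}\delta(Z)^D\gtrsim\sigma(F).
\end{equation}
Because $\kappa$ is small, these peaks lie in $B(0,3/4)$, and all the points constructed from them below lie in $B(0,1)$.

\smallskip\noindent\emph{A bounded potential.}
Let $0\le\phi_Z\le1$ be smooth, supported in $B_Z$, and equal to $1$ on the concentric ball of half the radius. Define
$$\nu:=\sum_{j=1}^J\sum_{Z\in\mathcal F_j}\delta(Z)^{-2}\phi_Z,\qquad W(S):=\EE^S\int_0^\tau\nu(P_s)\,ds .$$
Then $W$ is smooth and $LW=\nu$. The ball $B_Z$ has extent $O(\delta(Z)^2)$ in $t$, so each term of $\nu$ contributes $O(1)$ to the integral along any path. In particular $\sup W<\infty$. We claim that $\sup W\lesssim1$.

Fix $Z\in\mathcal F_j$ and $S\in B_Z$. Suppose that $Z'\in\mathcal F_i$, that $(i,Z')\ne(j,Z)$, and that $B_{Z'}$ meets $B(Z,C_3\delta(Z))$. We show that $i>j$.

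The case $i=j$ is excluded by \eqref{c4} and the disjointness in the choice of $\mathcal F_j$. Suppose that $i<j$. Applying Lemma \ref{chain}(a) $n$ times, starting from $Z$, we find $Z''$ with
$$2^n\delta(Z)\le\delta(Z'')\le C_1^n\delta(Z),\qquad d(Z,Z'')\le C_1\delta(Z''),\qquad u(Z'')\ge C_1^{-n}t_j\ge t_i .$$
By \eqref{c4}, $\delta(Z'')\ge2\delta(Z')$ and $d(Z',Z'')\le\Lambda\delta(Z'')$. This is impossible, since $Z'$ is an $i$-peak.

Thus $i>j$, and so $u\ge Kt_j/C_1$ on $B_{Z'}$. On the other hand, $u(S)<t_j$, because $Z$ is a $j$-peak, $\delta(S)\ge2\delta(Z)$ and $d(Z,S)\le\Lambda\delta(S)$. Under $\PP^S$, the process $u(P_{s\wedge\tau})$ is a non-negative martingale. It therefore reaches the level $Kt_j/C_1$ with probability at most $C_1/K\le c_2/2$.

By Lemma \ref{exit} and \eqref{c3}, with probability at least $c_2$ the diffusion leaves $\Omega$ while still in $B(Z,C_3\delta(Z))$. Hence, with probability at least $c_2/2$, it leaves $\Omega$ without visiting any other ball of our family. By the strong Markov property,
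$$W(S)\le C+(1-c_2/2)\sup W .$$
The same property shows that $\sup W$ is the supremum of $W$ over the balls of the family. The claim follows.

Now apply Proposition \ref{super}, with $\eps=0$ there, to a constant multiple of $W$. By \eqref{vit},
$$J\sigma(F)\lesssim\sum_{j=1}^J\sum_{Z\in\mathcal F_j}\delta(Z)^D\lesssim\int_{B(0,1)\cap\Omega}\nu\,\delta\lesssim1 .$$
This is \eqref{count}.

\subsection{Step 2: the weak-$A_\infty$ property}
Choose $C_0$ so that $\Delta_Z\subset B(Z,C_0\delta(Z))$ for all $Z\in\Omega$. For a bounded, relatively open set $O\subset\po$, define a continuous function on $\Omega$ by
$$h_O(Z):=\delta(Z)^{-D}\int_O\min\Big(1,\Big(2-\frac{d(Z,z)}{C_0\delta(Z)}\Big)_+\Big)\,d\sigma(z).$$
Fix $\eta>0$ so small that $h_O(Z)\le\eta$ implies $\sigma(\Delta_Z\setminus O)\ge\sigma(\Delta_Z)/2$. By Step 1, it then implies $\omega^Z(\Delta_Z\setminus O)\ge c_5$. Put
$$O':=O\cup\bigcup\{\Delta_Z:h_O(Z)=\eta\}.$$
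If $h_O(Z)\ge\eta$, then
\begin{equation}\label{near}
\dist(Z,O)\lesssim\delta(Z)\lesssim\sigma(O)^{1/D},\qquad\Delta_Z\subset\{\M1_O>c\}.
\end{equation}
By the weak type $(1,1)$ inequality, $\sigma(O')\le C_5\sigma(O)$, where we may take $C_5\ge2$. Also, $O'$ lies within distance $C\sigma(O)^{1/D}$ of $O$.

Suppose that $h_O(P)<\eta$. Near each point of $O$ we have $\Delta_Z\subset O$, and thus $h_O(Z)>\eta$. So a path from $P$ that exits in $O$ must first meet $\{h_O=\eta\}$. From there, it exits in $O'\setminus O$ with probability at least $c_5$. Hence $\omega^P(O'\setminus O)\ge c_5\omega^P(O)$, that is,
\begin{equation}\label{gain}
\omega^P(O)\le(1+c_5)^{-1}\omega^P(O').
\end{equation}

Now let $O_0\subset\Delta=\Delta(z,r)$ be open and non-empty, let $P\notin B(z,2r)$, and set $O_{j+1}:=O_j'$. Let $J$ be the largest integer with $C_5^J\sigma(O_0)\le c_6\sigma(\Delta)$, where $c_6$ is a small constant. Suppose that $J\ge0$. Summing a geometric series, we find that $O_j\subset\frac32\Delta$ for $j\le J$. By \eqref{near}, $h_{O_j}(P)<\eta$ for the same $j$. Iterating \eqref{gain} gives
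\begin{equation}\label{open}
\omega^P(O_0)\lesssim\big(\sigma(O_0)/\sigma(\Delta)\big)^\mu\,\omega^P\big(\tfrac32\Delta\big).
\end{equation}
If $J<0$, this inequality is trivial.

Finally, let $A$ be measurable. By Remark \ref{smooth} and Lemma \ref{wp}, $\omega^P$ is a weak limit of measures that satisfy \eqref{lower} and \eqref{open} uniformly. So \eqref{lower} holds for compact $F$, and \eqref{open} holds with $2\Delta$ in place of $\frac32\Delta$. Regularity of the measures completes the proof of Theorem \ref{th2}.\qed

\section{Proofs of Theorem \ref{th3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $\mu<1$ in \eqref{ainf}. Let $k^P:=d\omega^P/d\sigma$. Applying \eqref{ainf} to the sets $\Delta\cap\{k^P>s\}$ gives a weak $L^{1/(1-\mu)}$ bound for $k^P$. Hence, for a fixed $q\in(1,1/(1-\mu))$,
\begin{equation}\label{rh}
\Big(\fint_\Delta(k^P)^q\,d\sigma\Big)^{1/q}\lesssim\frac{\omega^P(2\Delta)}{\sigma(\Delta)},\qquad\Delta=\Delta(z,r),\quad P\notin B(z,2r).
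\end{equation}
Set $p_0:=q/(q-1)$, and let $p>p_0$.

Let $\varrho=\dist(P,\po)$. For $j\ge0$, cover $\{z\in\po:2^j\varrho\le d(z,P)<2^{j+1}\varrho\}$ by boundedly many surface balls of radius $2^{j-2}\varrho$ centered in this set. By \eqref{rh}, \eqref{tail} and H\"older's inequality, $u(P):=\int f\,d\omega^P$ satisfies
$$|u(P)|\lesssim\sum_{j\ge0}2^{-cj}\Big(\fint_{\po\cap B(P,2^{j+2}\varrho)}|f|^{p_0}\,d\sigma\Big)^{1/p_0}.$$
Consequently
\begin{equation}\label{nt}
N_*u\lesssim\big(\M(|f|^{p_0})\big)^{1/p_0},\qquad|u(P)|\lesssim\delta(P)^{-D/p}\|f\|_p .
\end{equation}
Approximate $f$ in $L^p$ by continuous functions with compact support. Then \eqref{nt} shows that $u$ is a solution, that $\|N_*u\|_p\lesssim\|f\|_p$, and that $u\to f$ non-tangentially almost everywhere.

For uniqueness, suppose that $u$ solves $(D_p)$ with $f=0$. Let $N^\eps u$ be the maximal function over cones truncated to $\{\delta\le\eps\}$. By dominated convergence, $N^\eps u\to0$ in $L^p$ as $\eps\to0$. Let $h_\eps$ be the solution just constructed with data $\M(N^\eps u)$.

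Each $Z\in\Omega$ belongs to $\Gamma(z)$ for all $z$ in a surface ball of radius comparable to $\delta(Z)$ below $Z$. This shows first that $|u(Z)|\lesssim\delta(Z)^{-D/p}\|N_*u\|_p$. Together with \eqref{lower}, it also gives
$$|u(Z)|\lesssim\inf_{\Delta_Z}\M(N^\eps u)\lesssim h_\eps(Z)\qquad\text{when }\delta(Z)=\eps .$$
Both $u$ and $h_\eps$ are bounded and continuous on $\{\delta\ge\eps\}$. By Lemma \ref{wp}(a) in the domain $\{\delta>\eps\}$, we have $|u|\lesssim h_\eps$ there. By \eqref{nt}, $h_\eps\to0$ pointwise, so $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A solution of the parabolic equation, regarded as a function that does not depend on $X$, solves $Lu=0$. By Lemma \ref{wp}(a), parabolic measure $\omega'$ is therefore the image of $\omega^P$ under the projection $\Pi(V,X,t)=(V,t)$.

Let $\Delta'$ be a parabolic surface ball of radius $r$, let $E'\subset\Delta'$, and suppose that the pole is at parabolic distance at least $Cr$ from $\Delta'$. Cover $\Pi^{-1}\Delta'$ by surface balls $\Delta_i$ of radius $r$ whose centers are $r$-separated points of $\Pi^{-1}\Delta'$. The balls $2\Delta_i$ have bounded overlap and project into $C\Delta'$. The fibers of $\Delta_i$ have measure $O(r^{3m})$, so
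$$\frac{\sigma(\Delta_i\cap\Pi^{-1}E')}{\sigma(\Delta_i)}\lesssim\frac{|E'|}{|\Delta'|}.$$
Summing \eqref{ainf} over $i$, we obtain
$$\omega'(E')\lesssim\big(|E'|/|\Delta'|\big)^\mu\,\omega'(C\Delta').$$
This is the weak-$A_\infty$ property. The tail estimate \eqref{tail} and the maximum principle hold for the parabolic equation, by the arguments of Section 2 with the variable $X$ omitted. The proof of Theorem \ref{th3} now applies, with smaller covering balls, and with \eqref{tail} giving the lower bound for the measure of a large surface ball below $Z$.
\end{proof}

\end{document}
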